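\documentclass[prl,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\tp}{\tilde\phi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Superdiffusion from nodal interactions: simple nodes and exact exponents at any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermions in $d$ dimensions whose interactions vanish to order $n$ at one momentum are predicted to transport charge with dynamical exponent $z=\min[(2n+d)/2n,2]$. This prediction rests on a Boltzmann equation, and the existing non-perturbative argument gives a divergent diffusion constant only for $n>1$. We prove two results at infinite temperature, both at every interaction strength. First, the diffusion constant of a time-independent chain diverges for a node of any order with nonzero velocity. This includes the simple node $n=1$, with uniform or random couplings. Second, when the couplings carry white noise of any nonzero strength, we bound the memory function of the charge mode from above and below, up to constant factors. The bounds establish the predicted $z$ for the noisy interacting model in every dimension, with a logarithmic correction at $d=2n$.
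\end{abstract}

\maketitle

\textit{Introduction.---}
A conserved charge in a short-range chaotic lattice system normally diffuses~\cite{RMP}. The best studied examples of faster spreading are integrable chains with non-Abelian symmetry~\cite{BGI}. Another route is to let the scattering vanish at a particular momentum, called a node. This was first done for free fermions with dephasing~\cite{WFR,Znidaric} or impurities~\cite{WRF}.

Wang, Ren, Gopalakrishnan and Vasseur~\cite{WRGV} carried the nodal mechanism over to chaotic interacting fermions. For a chain with a node of order $n$, their Mazur-like argument gives $D(t)\gtrsim t^{1-1/n}$, and their Boltzmann equation gives $z=\min[(2n+d)/2n,2]$. Two gaps remain. The bound does not diverge for $n=1$, which is the case they simulate. It also misses the Boltzmann growth $D(t)\sim t^{1-1/2n}$ for every $n$.

Related work leaves these gaps open. Huang \textit{et al.}~\cite{Huang} found nodes protected by symmetry and topology, and computed exponents in the Drude approximation. Kardar-Parisi-Zhang superdiffusion has been obtained in chaotic circuits from fluctuating hydrodynamics and numerics~\cite{Sharipov}, and its exponent has been proved for coherent asymmetric exclusion~\cite{Roy}. That mechanism needs an equilibrium current, which is absent here. Projection onto quadratically extensive charges~\cite{Prosen,Doyon} gives finite lower bounds on $D$, and gives superdiffusion under assumptions on the spreading of ballistic modes.

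In this work, we close the first gap for time-independent chains (Theorem 1). We close the second for noisy couplings (Theorem 2), the setting in which Ref.~\cite{WRGV} solves its Boltzmann equation. The first proof follows the charge of an evolving operator and needs no estimate of the quasiparticle lifetime. The second compares the exact collision term with the golden-rule one. Neither assumes weak coupling or any form of thermalization. The technical steps are proved in the supplemental material.

\textit{Models with nodal interactions.---}
The model of Ref.~\cite{WRGV} describes spinless fermions on $\mathbb Z^d$ with
\begin{equation}\label{H}
H=H_0+\sum_{b}W_bV_b,\qquad H_0=\sum_k\epsilon(k)c_k^\dagger c_k,\qquad
V_b=\hat d_x^\dagger\hat d_x\hat d_y^\dagger\hat d_y+{\rm h.c.},
\end{equation}
where $b=\langle xy\rangle$ runs over nearest-neighbor bonds and $c_k^\dagger\propto\sum_xe^{ikx}c_x^\dagger$. The hopping has finite range, and $v(k)=\nabla\epsilon(k)$. The operator $\hat d_x=\sum_a\phi_ac_{x+a}$ is a finite sum with $\sum_a|\phi_a|^2=1$. A node is a zero $k_0$ of $\tp_k=\sum_a\phi_ae^{ika}$. At a node,
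\begin{equation}\label{node}
\Big[V_b,\sum_xe^{ik_0x}c_x^\dagger\Big]=0\quad\text{for every }b.
\end{equation}
The real couplings $W_b$ are bounded, independent and identically distributed, with constant $W_b=W$ as a special case. The chain simulated in Ref.~\cite{WRGV} has
\begin{equation}\label{example}
\epsilon(k)=-\cos k,\qquad \hat d_x=(c_x+ic_{x+1})/\sqrt2,
\end{equation}
so that $k_0=\pi/2$, $v(k_0)=1$ and $n=1$.

We write $\langle\cdot\rangle$ for the normalized trace and $\mathbb E$ for the average over the $W_b$. Operators, which may depend on the $W_b$, form a Hilbert space with inner product $(A,B)=\mathbb E\langle A^\dagger B\rangle$ and norm $\|\cdot\|$. The operator norm is $\|\cdot\|_\infty$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with positive constants that depend only on the model and on the direction of transport.

\textit{Divergent diffusion constant.---}
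Let $d=1$ and let $j_x$ be the charge current. We use the time average of the Kubo integral,
\begin{equation}\label{D}
D(t)=\frac4t\int_0^tdt'\int_0^{t'}d\tau\sum_x(j_x(\tau),j_0).
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{If the chain (\ref{H}) has a node with $v_0=v(k_0)\ne0$, then $D(t)\to\infty$ as $t\to\infty$. The same holds if the $V_b$ are the translates of any finite-range, Hermitian, charge-conserving operator that obeys (\ref{node}).}\medskip

The idea is as follows. One light cone of size $t$ holds $p$ disjoint wave packets of width $t/p$ and momentum $k_0$. For $n=1$ and large $p$, we cannot show that a packet survives until time $t$. We show instead that whatever it turns into still carries one unit of charge at mean velocity $v_0$. Each packet then contributes a fixed amount to $D$, as in the bounds of Refs.~\cite{Prosen,Doyon}, and $p$ is arbitrary.

To make this precise, we expand operators in strings. A string $S$ is an ordered product of factors $\sqrt2c_x^\dagger$, $\sqrt2c_x$ or $2n_x-1$ on distinct sites. The strings and the identity are orthonormal. A string has two natural positions: its right endpoint $R(S)$, and its dipole moment $X(S)$, defined by $[\sum_xxn_x,S]=X(S)S$. We regard $R$, $X$ and $Y=X-R$ as diagonal operators on operator space. The dipole measures charge transport. The endpoint is useful because its velocity is a bounded operator, a fact known from Frobenius light cones~\cite{Tran,CLY}.

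Fix an integer $p$, put $\ell=\lfloor t/p\rfloor$, and define
\begin{equation}\label{packets}
A_j=\sqrt{2/\ell}\sum_{x=(j-1)\ell+1}^{j\ell}e^{ik_0x}c_x^\dagger,\qquad j=1,\dots,p.
\end{equation}
These satisfy $\|A_j\|=1$, $\|A_j\|_\infty=\sqrt2$ and $XA_j=RA_j$. Let $A$ be one of them, and let $\psi=e^{-it\cL}A$ with $\cL=[H,\cdot]$. In Secs.~I and II of the supplement we prove that, as $t\to\infty$ at fixed $p$,
\begin{equation}\label{endpoint}
(\psi,R\psi)-(A,RA)=v_0t+o(t),\qquad \|R\psi\|=O(t),\qquad
\|\mathbf 1_{|Y|>\sqrt t}\,\psi\|\to0 .
\end{equation}
So the endpoint moves at mean velocity $v_0$, and the charge stays near it on all but a vanishing fraction of $\psi$.

That fraction could still carry a very large dipole. To control it, let $K$ be the part of the integrated current $\sum_x\int_0^tj_x(\tau)d\tau$ made of strings inside $[-ut,ut]$. Section III shows that, for a constant $u$ independent of $p$,
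\begin{equation}\label{dipole}
e^{it\cL}X\psi-XA=[K,A]+o(1),\qquad \|K\|^2\le2ut^2D(t).
\end{equation}

Suppose now that Theorem 1 fails, so that $D(t)\le D_*$ along a sequence $t\to\infty$. Since $\|[K,A]\|\le2\sqrt2\|K\|$, Eq.~(\ref{dipole}) gives $\|X\psi\|=O(t)$ along this sequence. Hence $\|Y\psi\|=O(t)$, and
\begin{equation}
|(\psi,Y\psi)|\le\sqrt t+\|\mathbf 1_{|Y|>\sqrt t}\,\psi\|\,\|Y\psi\|=o(t).
\end{equation}
Pairing (\ref{dipole}) with $A$ and using (\ref{endpoint}), we find $(A,[K,A])=v_0t+o(t)$.

By cyclicity of the trace, $(A_j,[K,A_j])=2(Z_j,K)$ with $Z_j=\frac12[A_j,A_j^\dagger]$. The operator $Z_j$ is twice the occupation of packet $j$ minus one, so the $Z_j$ are orthonormal. Bessel's inequality gives
\begin{equation}
2ut^2D_*\ge\|K\|^2\ge\sum_{j=1}^p|(Z_j,K)|^2=\tfrac14p\,v_0^2t^2+o(t^2).
\end{equation}
Thus $D_*\ge pv_0^2/8u$ for every $p$. This contradiction proves Theorem 1.

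\textit{Exact kinetic equation.---}
We now take any $d$ and replace $W_b$ in (\ref{H}) by $W_b+\sqrt{2\gamma}\,\eta_b(t)$, where the $\eta_b$ are independent unit white noises and $\gamma>0$. Noise-averaged operators evolve with the generator
\begin{equation}
\cG=i\cL_0-\cK,\qquad \cL_0=[H_0,\cdot],\qquad
\cK O=\sum_b\big(\gamma[V_b,[V_b,O]]-iW_b[V_b,O]\big).
\end{equation}
Because $V_b$ is quartic, the equations for one-body operators do not close, in contrast with Refs.~\cite{WFR,Znidaric}. The charge correlator and its transform are
\begin{equation}
C(x,t)=\big(2n_0-1,e^{t\cG}(2n_x-1)\big),\qquad
\hat C(q,\lambda)=\int_0^\infty dt\,e^{-\lambda t}\sum_xe^{iqx}C(x,t)\equiv\frac1{\lambda+\Sigma(q,\lambda)}.
\end{equation}
The last equality defines the memory function $\Sigma$. We fix a unit vector $\nu$ and make three assumptions on the one-body data.
\begin{enumerate}
\item[(i)] $\{\hat d_x,\hat d_y^\dagger\}\ne0$ for nearest neighbors $x,y$.
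\item[(ii)] For some $\alpha>0$, the set $\{k:|\tp_k|^2\le y\}$ has volume $\asymp y^\alpha$ as $y\to0$.
\item[(iii)] $\nu\cdot v(k)\neq0$ at every node.
\end{enumerate}
Isolated nodes with $|\tp_k|\asymp|k-k_0|^n$ have $\alpha=d/2n$. An $m$-dimensional nodal manifold of order $n$ has $\alpha=(d-m)/2n$. The chain (\ref{example}) satisfies (i)--(iii) with $\alpha=1/2$.

\medskip\noindent\textbf{Theorem 2.} \textit{Assume $\gamma>0$ and (i)--(iii). There are $c_0,s_0>0$ with the following property. If $q\neq0$ is parallel to $\nu$, $\re\lambda>0$, $|\im\lambda|\le c_0|q|$ and $s\equiv\re\lambda+|q|\le s_0$, then}
\begin{equation}\label{main}
\re\Sigma\asymp|\Sigma|\asymp q^2I(s),\qquad
I(s)=\int\frac{d^dk}{(2\pi)^d}\frac1{s+|\tp_k|^2}\asymp
\begin{cases}s^{\alpha-1},&\alpha<1,\\ \ln(1/s),&\alpha=1,\\ 1,&\alpha>1.\end{cases}
\end{equation}\medskip

The proof eliminates the many-body part of the resolvent by comparison with a Dirichlet form. This strategy is familiar from Markov processes~\cite{KLO}, and Ref.~\cite{Roy} uses it to eliminate coherences. It works here because the quartic operator $V_b$ has the same eigenspaces as two commuting one-body occupations $n_{b+}$ and $n_{b-}$.

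We work on a torus of side $L$ and let $L\to\infty$ at the end. With $\cE(O)=\sum_{b,\pm}\|[n_{b\pm},O]\|^2$, Sec.~IV shows that
\begin{equation}\label{sector}
\re(O,\cK O)\gtrsim\cE(O),\qquad |(O',\cK O)|\lesssim\cE(O')^{1/2}\cE(O)^{1/2}
\end{equation}
for all many-body operators $O,O'$, uniformly in $L$. Let $\Pi$ be the orthogonal projection onto nonrandom, traceless, charge-conserving one-body operators. The commutator with a Hermitian one-body operator is self-adjoint and preserves this subspace, so it commutes with $\Pi$. Therefore
\begin{equation}\label{split}
\Pi\cL_0=\cL_0\Pi,\qquad \cE(O)=\cE(\Pi O)+\cE(O-\Pi O).
\end{equation}

Write $\int$ for $L^{-d}\sum_k$. Let $Q_g=2L^{-d/2}\sum_kg(k)c_{k+q}^\dagger c_k$, and abbreviate $\cE(g)=\cE(Q_g)$. Then $(Q_g,Q_{g'})=\int\bar gg'$ and $\cL_0Q_g=Q_{\Delta g}$, where $\Delta(k)=\epsilon(k+q)-\epsilon(k)$. The density wave is $Q_1$, and $\hat C=(Q_1,(\lambda-\cG)^{-1}Q_1)$ has positive real part. The operator $U=(\lambda-\cG)^{-1}Q_1/\hat C$ satisfies
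\begin{equation}\label{U}
(\lambda-i\cL_0+\cK)U=(\lambda+\Sigma)Q_1,\qquad (Q_1,U)=1.
\end{equation}
By translation invariance, $U=Q_f+U'$ with $\Pi U'=0$ and $\int f=1$.

We pair (\ref{U}) with three operators in turn. Pairing with $U'$ and taking the real part gives $\re(U',\cK U')\le|(U',\cK Q_f)|$. By (\ref{sector}), $\cE(U')\lesssim\cE(f)$, and so $\cE(U)\asymp\cE(f)$ by (\ref{split}). Pairing with $U$ gives $\re\Sigma=\re\lambda\,\|U-Q_1\|^2+\re(U,\cK U)$, whence
\begin{equation}\label{entropy}
\re\lambda\int|f-1|^2+\cE(f)\lesssim\re\Sigma .
\end{equation}
Pairing with an arbitrary $Q_g$ and writing $B(g)=(Q_g,\cK U)$ gives
\begin{equation}\label{kinetic}
\int\bar g\,[\lambda(f-1)-i\Delta f]+B(g)=\Sigma\int\bar g,\qquad
|B(g)|\lesssim\cE(g)^{1/2}\cE(f)^{1/2}.
\end{equation}

Equation (\ref{kinetic}) is an exact kinetic equation for $f$. Its collision term $B$ contains all orders of the interaction. Yet it is controlled by the one-body form $\cE$, which describes relaxation at a rate $\asymp|\tp_k|^2$ (Sec.~IV). Section V derives (\ref{main}) from (\ref{entropy}) and (\ref{kinetic}) by three choices of $g$.

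\textit{Long-lived charge mode.---}
Theorem 2 fixes the line shape of the charge mode up to constants. Put $\Gamma_q=q^2I(|q|)$ and $\lambda=\eta-i\omega$, with $0<\eta\le\Gamma_q$ and $|\omega|\le c_0|q|$. For small $q$ we have $s\asymp|q|$, so
\begin{equation}
\re\hat C(q,\eta-i\omega)\asymp\frac{\Gamma_q}{\omega^2+\Gamma_q^2},\qquad
\Gamma_q\asymp\begin{cases}|q|^{1+\alpha},&\alpha<1,\\ q^2\ln(1/|q|),&\alpha=1,\\ q^2,&\alpha>1,\end{cases}
\end{equation}
uniformly as $\eta\to0$. Likewise, for real $0<\lambda\le|q|$, the time-averaged amplitude $\lambda\hat C$ is close to $1$ when $\lambda\gg\Gamma_q$ and close to $0$ when $\lambda\ll\Gamma_q$. A density wave therefore relaxes on the time scale $1/\Gamma_q$, and
\begin{equation}
z=\min(1+\alpha,2).
\end{equation}
For point nodes this is the exponent predicted in Ref.~\cite{WRGV}. In particular, the chain (\ref{example}) has $z=3/2$ for all static couplings and all $\gamma>0$.

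The opposite order of limits gives the second moment $\sigma^2(t)=\sum_x(\nu\cdot x)^2C(x,t)$. Expanding $\re\hat C$ to order $q^2$ at fixed small $\lambda>0$ yields
\begin{equation}\label{msd}
\frac{\lambda^2}2\int_0^\infty dt\,e^{-\lambda t}\sigma^2(t)=\lim_{q\to0}\frac{\re\Sigma}{q^2}\asymp I(\lambda).
\end{equation}
In this Laplace sense, $\sigma^2(t)/2t$ grows as $t^{1-d/2n}$ when $d<2n$. It grows as $\ln t$ when $d=2n$, and it stays bounded when $d>2n$.

\textit{Discussion.---}
A single node with nonzero velocity rules out normal diffusion in a chain at infinite temperature, whatever its order and however strong the interaction. With any amount of noise in the couplings, the Boltzmann exponents are exact. Multiple scattering can then change the linewidth only by a bounded factor.

The two theorems have different limits. Theorem 1 needs no noise, but it is one-dimensional and gives no rate of divergence. Theorem 2 gives sharp rates, but its constants are not uniform as $\gamma\to0$, and it does not identify the scaling function. The value $z=3/2$ for the noiseless chain (\ref{example}) therefore remains unproved. A natural next step is a quantitative form of Lemma 2 below. That would require information on the spectrum of the interacting Liouvillian near the frequency $\epsilon(k_0)$.

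\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental material}

Sections I--III prove Eqs.~(\ref{endpoint}) and (\ref{dipole}), which completes Theorem 1. Sections IV and V complete Theorem 2.

\section*{I. Motion of the right endpoint}

Write $H=\sum_xh_x$, where $h_x$ is Hermitian, conserves charge, is supported in $[x,x+r]$ and has $\|h_x\|_\infty\le h_*$. The Liouvillian $\cL$ is self-adjoint. Finite combinations of strings form a core for it, since they are analytic vectors when the interaction is bounded and of finite range.

Let $T$ translate the fermions and the couplings together by one site. It is unitary and commutes with $\cL$. Consider the strings of charge one, which have one more $c^\dagger$ than $c$. Let $\mathfrak h$ be the closed span of those with $R=0$, with coefficients that may depend on the couplings. The charge-one sector is
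\[
\bigoplus_xT^x\mathfrak h\cong\ell^2(\mathbb Z)\otimes\mathfrak h .
\]
After a Fourier transform in $x$, $T$ becomes $e^{-ik}$ and $R$ becomes $i\partial_k$. In this sector $T$ raises both $X$ and $R$ by one. Hence $Y$ acts on $\mathfrak h$ alone, as a self-adjoint operator independent of $k$. Put $e_0=\sqrt2c_0^\dagger\in\mathfrak h$.

\medskip\noindent\textbf{Lemma 1.} \textit{In the charge-one sector, $\cL$ acts at momentum $k$ as $\cL(k)=\sum_{|m|\le r}e^{-ikm}\Lambda_m$. Here $\Lambda_0$ is self-adjoint on $\mathfrak h$, and $\|\Lambda_m\|\le2h_*(r+1)$ for $m\ne0$. In particular, $\cL'(k)$ is bounded and norm continuous. Moreover,}
\begin{equation}\label{eig}
\cL(k_0)e_0=\epsilon(k_0)e_0,\qquad (e_0,\cL'(k_0)e_0)=v_0 .
\end{equation}

\noindent\textit{Proof.} Suppose that $[h_x,S]$ has a component along a string $S'$. Since $h_x$ is even, $S$ meets $[x,x+r]$. So does $S'$, because $[h_x,\cdot]$ is Hermitian. The two strings agree outside this interval. If $R(S)\neq R(S')$, both endpoints must therefore lie in $[x,x+r]$.

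Let $P_y$ project onto $R=y$. For $m\ne0$, the block $P_{y+m}\cL P_y$ receives contributions from at most $r+1$ terms $h_x$, and it vanishes if $|m|>r$. Blocks with different $y$ have orthogonal domains and orthogonal ranges. Thus $\sum_yP_{y+m}\cL P_y$ has norm at most $2h_*(r+1)$. It commutes with $T$, so it is a shift by $m$ times an operator $\Lambda_m$ on $\mathfrak h$. Subtracting these bounded terms from $\cL$ leaves a self-adjoint operator that commutes with $T$ and with every $P_y$. This defines $\Lambda_0$.

The vector $\cL(k)e_0$ is the $R=0$ part of $[H,\sqrt2\sum_xe^{ikx}c_x^\dagger]$. The first identity in (\ref{eig}) therefore follows from (\ref{node}). For the second, translate every interaction term to one fixed bond $b$:
\[
(e_0,\cL(k)e_0)=\epsilon(k)+\mathbb E[W_b]\,(a_k,[V_b,a_k]),\qquad
a_k=\sqrt2\sum_{x\in\operatorname{supp}V_b}e^{ikx}c_x^\dagger .
\]
The map $[V_b,\cdot]$ is Hermitian and annihilates $a_{k_0}$. We may thus replace $a_k$ by $a_k-a_{k_0}$ in both slots, so the last term is $O((k-k_0)^2)$. \hfill$\square$

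\section*{II. Wave packets near the node}

Let $\Omega=\cL(k_0)-\epsilon(k_0)$ and let $P$ project onto $\ker\Omega$. Define the bounded self-adjoint operator $\mathsf v=P\cL'(k_0)P$. The kernel contains $e_0$, and we assume nothing about what else it contains. The next lemma is a form of the strong-coupling, or Zeno, limit~\cite{Zeno}. We include the proof because no spectral gap is available.

\medskip\noindent\textbf{Lemma 2.} \textit{Fix $\kappa\in\mathbb R$ and $\sigma\in[0,1]$, and let $G_t=t[\cL(k_0+\kappa/t)-\epsilon(k_0)]$. Then $e^{-i\sigma G_t}e_0\to e^{-i\sigma\kappa\mathsf v}e_0$ in $\mathfrak h$ as $t\to\infty$.}\medskip

\noindent\textit{Proof.} By Lemma 1, $G_t=t\Omega+F_t$, where $F_t\to F=\kappa\cL'(k_0)$ in norm. The vector $w(\sigma)=e^{-i\sigma\kappa\mathsf v}e_0$ lies in $\ker\Omega$ and obeys $w'=-iPFw$. Differentiating $e^{i\tau G_t}w(\tau)$ gives
\[
e^{i\sigma G_t}w(\sigma)-e_0=i\int_0^\sigma d\tau\,e^{i\tau G_t}(1-P)Fw(\tau)+o(1).
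\]
The function $(1-P)Fw(\tau)$ is continuous, independent of $t$, and takes values in the closure of the range of $\Omega$. It can thus be approximated uniformly by step functions with values of the form $\Omega y$. On each step, $\Omega y=(G_t-F_t)y/t$ gives
\[
\Big\|\int_{\tau_1}^{\tau_2}d\tau\,e^{i\tau G_t}\Omega y\Big\|\le\frac{(2+\|F_t\|)\|y\|}{t}\to0 .
\]
So the integral tends to zero, and unitarity of $e^{i\sigma G_t}$ gives the claim. \hfill$\square$

\medskip\noindent\textit{Proof of Eq.~(\ref{endpoint}).} In momentum space, a packet (\ref{packets}) is a scalar function times $e_0$. In the variable $\kappa=t(k-k_0)\in[-\pi t,\pi t]$, its probability density is
\[
\mu_t(\kappa)=\frac1{2\pi t\ell}\,\frac{\sin^2(\ell\kappa/2t)}{\sin^2(\kappa/2t)}\le\frac{C_p}{1+\kappa^2},
\]
with $C_p$ independent of $t$ for large $t$. By dominated convergence, a uniformly bounded function that tends to zero at each $\kappa$ has vanishing average under $\mu_t$.

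Since $R=i\partial_k$ and $\cL'(k)$ is bounded, Duhamel's formula gives
\[
e^{it\cL}R\psi-RA=\int_0^td\tau\,e^{i\tau\cL}\cL'e^{-i\tau\cL}A .
\]
Hence $\|R\psi\|=O(t)$, and
\[
\frac{(\psi,R\psi)-(A,RA)}t=\int_0^1d\sigma\int d\kappa\,\mu_t(\kappa)\,
\big(e^{-i\sigma G_t}e_0,\ \cL'(k_0+\kappa/t)\,e^{-i\sigma G_t}e_0\big).
\]
The inner product is uniformly bounded. By Lemma 2 it tends to $(w(\sigma),\mathsf v\,w(\sigma))=(e_0,\mathsf v\,e_0)=v_0$. This proves the first statement in (\ref{endpoint}). Finally,
\[
\|\mathbf 1_{|Y|>\sqrt t}\,\psi\|^2=\int d\kappa\,\mu_t(\kappa)\,\|\mathbf 1_{|Y|>\sqrt t}\,e^{-iG_t}e_0\|^2 .
\]
At each $\kappa$, the vector $e^{-iG_t}e_0$ converges in $\mathfrak h$, while the projection tends strongly to zero. The integral therefore tends to zero. \hfill$\square$

\section*{III. Integrated current}

The current $j_x=i\sum_y[h_y,\sum_{z>x}n_z]$ is local and traceless, and $\dot n_x=j_{x-1}-j_x$. Put $\xi_x=\int_0^tj_x(\tau)d\tau$. Equation (\ref{D}) is equivalent to
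\[
\sum_x(\xi_x,\xi_0)=tD(t)/2 .
\]
We use the fermionic Lieb-Robinson bound~\cite{NSY} in the following form. There are constants $C$ and $v_{\rm LR}$, the same for all realizations of the couplings, such that $\xi_x$ lies within
\begin{equation}\label{LR}
Ct\,e^{v_{\rm LR}t-\varrho}
\end{equation}
in operator norm of an even operator supported in $[x-\varrho,x+\varrho]$, for every $\varrho\ge0$. In particular, the coefficients $\Xi_S=\sum_x\langle S^\dagger\xi_x\rangle$ converge exponentially. We set
\[
u=2v_{\rm LR}+6,\qquad K=\sum_{S\subset[-ut,ut]}\Xi_S\,S .
\]

\noindent\textit{Norm of $K$.} Take a finite set $\mathcal F$ of strings with $R=0$. Apply Bessel's inequality to $\sum_{|x|\le N}\xi_x$ and the translates of $\mathcal F$ by at most $N-\sqrt N$ sites. Average over the couplings, divide by $2N$, and let $N\to\infty$ at fixed $t$. By translation invariance and (\ref{LR}),
\[
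\sum_{S\in\mathcal F}\mathbb E|\Xi_S|^2\le\sum_x(\xi_x,\xi_0)=tD(t)/2 .
\]
The same bound then holds for the sum over all strings with any given endpoint. The strings in $K$ have at most $2ut+1$ different endpoints, so $\|K\|^2\le2ut^2D(t)$ for $t\ge1$.

\medskip\noindent\textit{Dipole identity.} Let $\theta_N$ be finitely supported, with $\theta_N(x)=x$ for $|x|\le N$ and $|\theta_N(x+1)-\theta_N(x)|\le1$ everywhere. For $X_N=\sum_x\theta_N(x)n_x$, the continuity equation gives
\[
e^{it\cL}[X_N,\psi]-[X_N,A]=\sum_x\big(\theta_N(x+1)-\theta_N(x)\big)[\xi_x,A].
\]
By (\ref{LR}), the right side converges in norm as $N\to\infty$. So $[X_N,\psi]$ converges in norm too. Its coefficient on a string $S$ is eventually $X(S)$ times that of $\psi$. Hence $\psi$ is in the domain of $X$, and
\[
e^{it\cL}X\psi-XA=\sum_x[\xi_x,A].
\]

Let $\mathcal P$ be the projection onto operators supported in $[-ut,ut]$, which is the trace-preserving conditional expectation. Since $A$ is supported in $[1,t]$, we have $\mathcal P\sum_x[\xi_x,A]=[K,A]$. For $|x|\le ut/2$, Eq.~(\ref{LR}) with $\varrho=ut/2$ gives $\|(1-\mathcal P)[\xi_x,A]\|\lesssim te^{-3t}$. For $|x|>ut/2$, the choice $\varrho=|x|-t-1$ gives $\|[\xi_x,A]\|\lesssim te^{(v_{\rm LR}+1)t-|x|}$. The sum of these errors over $x$ tends to zero, which proves (\ref{dipole}). \hfill$\square$

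\section*{IV. Bounds on the collision term}

\noindent\textit{Proof of Eq.~(\ref{sector}).} For a bond $b=\langle xy\rangle$ with $y-x$ the $j$th unit vector, write
\[
\{\hat d_x,\hat d_y^\dagger\}=\int|\tp_k|^2e^{-ik_j}=o_je^{-i\theta_j}.
\]
By (i), $0<o_j<1$. Let $n_{b\pm}$ be the occupations of the two orthonormal modes created by $(\hat d_x^\dagger\pm e^{i\theta_j}\hat d_y^\dagger)/\sqrt{2(1\pm o_j)}$.

The operator $V_b$ acts on these two modes only. It equals $0$ when both are empty and $2$ when both are filled. With one particle, it is the anticommutator of two rank-one projectors with overlap $o_j$. Its eigenvectors are then the modes $\pm$, with eigenvalues $o_j(o_j\pm1)$. The four eigenvalues are distinct:
\[
o_j(o_j-1)<0<o_j(o_j+1)<2 .
\]

Let $p_1,\dots,p_4$ be the joint spectral projections of $n_{b+}$ and $n_{b-}$. Split $O$ into the orthogonal blocks $p_lOp_{l'}$. Both $[V_b,\cdot]$ and $\sum_\pm[n_{b\pm},[n_{b\pm},\cdot]]$ annihilate the blocks with $l=l'$. On every other block, the first is multiplication by a fixed nonzero real number, and the second is multiplication by $1$ or $2$. Since $\gamma>0$ and $W_b$ is bounded, both inequalities in (\ref{sector}) hold bond by bond. Summing over $b$, with the Cauchy-Schwarz inequality for the second, finishes the proof. \hfill$\square$

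\medskip\noindent\textbf{Lemma 3.} \textit{Let $q$ be small, with direction close to $\pm\nu$, and let $L$ be large. Then}
\begin{equation}\label{Eup}
\cE(1)\lesssim q^2,\qquad \cE(g)\lesssim\int(|\tp_k|^2+q^2)|g|^2 .
\end{equation}
\textit{Conversely, for each $g$ there is a number $a$ such that}
\begin{equation}\label{Elow}
\int|\tp_k|^2|g-a|^2\lesssim\cE(g).
\end{equation}

\noindent\textit{Proof.} Up to translation there are $2d$ modes, with wave functions
\[
\chi_k=\tp_k^*\,\frac{1\pm e^{i(\theta_j-k_j)}}{\sqrt{2(1\pm o_j)}},\qquad \sum_\chi|\chi_k|^2\asymp|\tp_k|^2 .
\]
A one-body operator with a traceless matrix has squared norm equal to one quarter of the squared Hilbert-Schmidt norm of that matrix. Let $G|k\rangle=g(k)|k+q\rangle$. Summing over the $L^d$ translates of each mode gives $\cE(g)=\sum_\chi\|[\,|\chi\rangle\langle\chi|,G]\|_{\rm HS}^2$. Each term equals $\|G\chi-a_\chi\chi\|^2+\|G^\dagger\chi-\bar a_\chi\chi\|^2$ with $a_\chi=\langle\chi|G|\chi\rangle$, and this value of $a_\chi$ minimizes both norms. Thus
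\begin{equation}\label{Eform}
\cE(g)=\sum_\chi\min_{a_\chi}\int\Big(|g\chi_k-a_\chi\chi_{k+q}|^2+|g\bar\chi_{k+q}-a_\chi\bar\chi_k|^2\Big).
\end{equation}
Since $|\chi_{k+q}-\chi_k|\lesssim|q|$, the trial values $a_\chi=1$ and $a_\chi=0$ give (\ref{Eup}).

For (\ref{Elow}), let $E=\cE(g)^{1/2}$ and let $\|\cdot\|_2$ be the $L^2$ norm in $k$. Both residuals in (\ref{Eform}) have norm at most $E$. Multiply the first by $\bar\chi_{k+q}$ and the second by $\chi_k$, and subtract. This gives
\[
|a_\chi|\,\big\||\chi_{k+q}|^2-|\chi_k|^2\big\|_2\lesssim E .
\]
Choose an axis $j$ with $\nu_j\ne0$. The ratio of the two functions $|\chi_k|^2$ for this axis is proportional to $\cot^2[(k_j-\theta_j)/2]$. So at least one of the two modes, say $\chi^0$, has $\nu\cdot\nabla|\chi_k^0|^2\not\equiv0$. With $a=a_{\chi^0}$ we obtain $|qa|\lesssim E$. The first residual then gives $\|(g-a)\chi^0\|_2\lesssim E$.

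For any other mode, multiply its first residual by $\chi_k^0$ and use the last two bounds. The result is $|a-a_\chi|\,\|\chi_k^0\chi_{k+q}\|_2\lesssim E$. A product of nonzero trigonometric polynomials is nonzero, so $|a-a_\chi|\lesssim E$ for small $q$. Hence $\|(g-a)\chi\|_2\lesssim E$ for every $\chi$. Summing the squares proves (\ref{Elow}). \hfill$\square$

\section*{V. Bounds on the memory function}

\noindent\textit{Large volume.} Fix $q$ and $\lambda$ as in Theorem 2, and take allowed momenta $q_L\to q$. We use the Lieb-Robinson bound for finite-range Lindblad generators~\cite{NVZ}. Its proof applies to even fermionic terms, since each local term of $\cG$ annihilates operators supported elsewhere. It shows that $C(x,t)$ converges as $L\to\infty$, and that $|C(x,t)|\lesssim\min(1,e^{ct-|x|})$ uniformly in $L$. Hence $\hat C$ converges, and its limit is smooth in $q$, which justifies the expansion in (\ref{msd}).

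It therefore suffices to prove (\ref{main}) for all sufficiently large $L$, with constants independent of $L$, $q$ and $\lambda$. The explicit momentum sums below converge to integrals at fixed $s>0$, and we do not distinguish the two.

\medskip\noindent\textit{Preliminaries.} By (iii) and compactness, there are small $\delta,c_0>0$ such that $|\Delta|\ge2c_0|q|$ wherever $|\tp_k|^2\le\delta$, provided $q$ is small. With this $c_0$, we have for all $k$
\begin{equation}\label{stream}
|q|\lesssim|\im\lambda-\Delta|+|\tp_k|^2,\qquad |\lambda-i\Delta|\lesssim s .
\end{equation}
Let $\mathcal N=\{k:s\le|\tp_k|^2\le\delta\}$. By (ii), for a large fixed $\beta$, the shell $y<|\tp_k|^2\le\beta y$ has volume $\asymp y^\alpha$. Summing over the shells $y=\beta^ls$ gives the asymptotics of $I=I(s)$ stated in (\ref{main}). It also gives
\begin{equation}\label{Iprop}
\int_{\mathcal N}|\tp_k|^{-2}\asymp I,\qquad I\gtrsim1,\qquad sI\to0\ \text{ as }s\to0 .
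\end{equation}

Write $f=a+h$, with $a$ given by Lemma 3. Define
\[
E^2=\cE(f),\qquad M^2=\int(s+|\tp_k|^2)|h|^2 .
\]
Equations (\ref{Elow}) and (\ref{entropy}), the normalization $\int f=1$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{basic}
\int|\tp_k|^2|h|^2\lesssim E^2\lesssim\re\Sigma,\qquad |1-a|\le\int|h|\le I^{1/2}M .
\end{equation}
The kinetic equation (\ref{kinetic}) becomes
\begin{equation}\label{kin2}
\int\bar g(\lambda-i\Delta)h+B(g)=\int\bar g\rho,\qquad
\rho=i\Delta+\Sigma+(1-a)(\lambda-i\Delta).
\end{equation}

\medskip\noindent\textit{Upper bound.} First take $g=1$ in (\ref{kinetic}). Since $\int\Delta=0$, we get $\Sigma=-i\int\Delta h+B(1)$. By (\ref{Eup}) and (\ref{basic}), $|\Sigma|\lesssim|q|I^{1/2}M+|q||\Sigma|^{1/2}$. It follows that
\begin{equation}\label{Sig}
E^2\lesssim|\Sigma|\lesssim|q|I^{1/2}M+q^2,\qquad \sup_k|\rho|\lesssim|q|+sI^{1/2}M .
\end{equation}

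Next take $g=\operatorname{sgn}(\im\lambda-\Delta)\,h$ in (\ref{kin2}). By (\ref{Eup}) and (\ref{basic}), $\cE(g)\lesssim E^2+|q|M^2$, so $|B(g)|\lesssim E^2+|q|M^2$. The imaginary part of the first term in (\ref{kin2}) is $\int|\im\lambda-\Delta||h|^2$. With (\ref{stream}) and (\ref{Sig}), this gives
\[
|q|\int|h|^2\lesssim E^2+|q|M^2+|q|I^{1/2}M+sIM^2 .
\]
Since $f-1$ is orthogonal to constants, Eqs.~(\ref{entropy}) and (\ref{basic}) also give
\[
\re\lambda\int|h|^2=\re\lambda\Big(\int|f-1|^2+|1-a|^2\Big)\lesssim|\Sigma|+sIM^2 .
\]
Add these two inequalities to the first one in (\ref{basic}). Using (\ref{Sig}) and $|q|\lesssim sI$, we obtain
\[
M^2\lesssim q^2+|q|I^{1/2}M+sIM^2 .
\]
By (\ref{Iprop}), the last term can be absorbed on the left when $s_0$ is small. Hence $M\lesssim|q|I^{1/2}$, and
\begin{equation}\label{upper}
|\Sigma|\lesssim q^2I,\qquad |1-a|\lesssim|q|I,\qquad \sup_k|\rho-i\Delta|\lesssim|q|\,sI .
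\end{equation}

\medskip\noindent\textit{Lower bound.} Finally take $g=\operatorname{sgn}(\Delta)\,|\tp_k|^{-2}\mathbf 1_{\mathcal N}$ in (\ref{kin2}). On $\mathcal N$ we have $|\Delta|\ge2c_0|q|$. For small $s_0$, Eq.~(\ref{upper}) gives $|\rho-i\Delta|\le c_0|q|$. Therefore
\[
\Big|\int\bar g\rho\Big|\ge c_0|q|\int_{\mathcal N}|\tp_k|^{-2}\gtrsim|q|I .
\]
On $\mathcal N$ we also have $|\lambda-i\Delta|\lesssim|\tp_k|^2$ and $q^2\le|\tp_k|^2$. So $\cE(g)\lesssim I$, and
\[
|B(g)|\lesssim I^{1/2}E,\qquad
\Big|\int\bar g(\lambda-i\Delta)h\Big|\lesssim\int_{\mathcal N}|h|
\lesssim I^{1/2}\Big(\int|\tp_k|^2|h|^2\Big)^{1/2}\lesssim I^{1/2}E .
\]
Comparing the two sides of (\ref{kin2}) gives $E\gtrsim|q|I^{1/2}$. With (\ref{basic}) and (\ref{upper}),
\[
q^2I\lesssim\re\Sigma\le|\Sigma|\lesssim q^2I ,
\]
which proves Theorem 2. \hfill$\square$

\end{document}
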